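\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sa}{\mathsf a}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Nonradial ground states of a prescribed mean curvature equation in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetry of positive solutions of
$$\n\cdot\left[\frac{\n u}{\sqrt{1-|\n u|^2}}\right]+u^p=0\quad\text{in }\RN,\qquad N\ge3,\ p>1.$$
We show that nonradial positive entire solutions exist if and only if $N\ge4$ and $p>\frac{N+2}{N-2}$. In particular, in $\R^3$ every positive entire solution is a radial ground state.\\
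For $N\ge9$ and $p>\frac{N-4}{N-8}$ we construct a continuum of nonradial ground states, that is, of positive solutions vanishing at infinity. Along a linear subspace they decay only like a negative power of $\log|x|$.
\end{abstract}

\section*{Introduction}

Let $N\ge3$ and $p>1$. By a {\it positive entire solution} of
\begin{equation}\label{E}\tag{$\mathcal E$}
\M u+u^p=0\quad\text{in }\RN,\qquad \M u=\n\cdot\left[\frac{\n u}{\sqrt{1-|\n u|^2}}\right],
\end{equation}
we mean a solution $u\in C^2(\RN)$ with $u>0$ and $|\n u|<1$. A {\it ground state} is a solution of the problem
\begin{equation}\label{P}\tag{$\mathcal P_+$}
\M u+u^p=0,\qquad u>0\ \text{ in }\RN,\qquad u(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
The operator $\M$ gives the mean curvature of a spacelike graph in Lorentz-Minkowski space, and it also governs Born-Infeld electrostatics. We call a function {\it radial} if it is radially symmetric about some point.

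Bonheure, De Coster and Derlet \cite{BDD} found a radial ground state of finite energy for $p>2^*-1=\frac{N+2}{N-2}$. Azzollini \cite{A} proved that \eqref{P} has no radial solution if $p<2^*-1$, and infinitely many if $p>2^*-1$, all of them $O(|x|^{-2/(p-1)})$ at infinity. He pointed out that no symmetry result was available, so that nonradial solutions could not be ruled out.

For $p\le2^*-1$ this question was settled by Ma, Wu, Wu and Yu \cite{MWWY}: there is no positive entire solution at all. For $p>2^*-1$, least energy solutions were obtained in \cite{BIM}, and Luo \cite{L} proved symmetry, uniqueness and nondegeneracy results in the finite energy class. As far as we know, nothing has been proved about the symmetry of ground states of infinite energy, and all the known ground states are radial.

Our first result completes the alternative of \cite{A} and \cite{MWWY}. It determines all the pairs $(N,p)$ for which the radial theory accounts for every positive entire solution.

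\begin{theorem}\label{th:1}
Equation \eqref{E} has a nonradial positive entire solution if and only if $N\ge4$ and $p>2^*-1$. More precisely:
\begin{enumerate}
\item if $N=3$, every positive entire solution is a radial ground state;
\item if $N\ge4$ and $p>2^*-1$, then for every large $\ell$ there is a positive entire solution which is $\ell$-periodic in $x_N$ and tends to zero as $|(x_1,\dots,x_{N-1})|\to\infty$.
\end{enumerate}
\end{theorem}

The first sentence follows from 1., 2. and \cite[Theorem 1.1]{MWWY}. When $p>\frac{N+1}{N-3}$, nonradial solutions also arise trivially by adding a variable to a ground state in $\R^{N-1}$. By \cite{MWWY}, this is impossible for smaller $p$.

The second result shows that symmetry fails for problem \eqref{P} itself.

\begin{theorem}\label{th:2}
Assume that $N\ge9$ and $p>\frac{N-4}{N-8}$. Then \eqref{P} has a continuum of pairwise noncongruent nonradial solutions. More precisely, there is a splitting $x=(y,t)\in\R^n\times\R^k$, with $n\ge3$ and $k\ge6$, such that for every small $\delta>0$ there is a ground state depending only on $|y|$ and $|t|$ and satisfying
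$$c\le\Big(|y|+\big(\log(2+|x|)\big)^\delta\Big)^{\frac2{p-1}}u(x)\le C\quad\text{in }\RN .$$
\end{theorem}

Thus the decay estimate of \cite{A} is also false without symmetry, and these solutions lie in no $L^q(\RN)$ with $q<\infty$. We do not claim that the range in Theorem \ref{th:2} is optimal. For the other supercritical pairs with $N\ge4$, our nonradial solutions do not vanish at infinity, and the symmetry of ground states is left open.

For comparison, we recall two results on the Lane-Emden equation $-\Delta u=u^p$. Zou \cite{Z} proved that positive solutions which are $O(|x|^{-2/(p-1)})$ are radial if $2^*-1<p<\frac{N+1}{N-3}$. Dancer, Guo and Wei \cite{DGW} constructed nonradial singular solutions in a range of larger exponents.

The symmetry proof uses a test function built from the minimum of $u$ over segments, and is close in spirit to the continuous symmetrization of Brock \cite{B}. The periodic solutions are chains of least energy solutions, like those of Dancer \cite{D} and Malchiodi \cite{M} for the scalar field equation, and we use lattice weights as in \cite{LWX}.

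For Theorem \ref{th:2} we take a radial ground state in $\R^n$ and let its height tend to zero very slowly in the other $k$ variables. Modulated profiles also appear in \cite{DGW} and, for stable minimal cones, in the work of Simon \cite{S}. Our profile is unstable, and the linearized equation has infinitely many modes which oscillate in $t$. These modes make the slow modulation possible, but they are resonant, and we control them by a multiplier of Rellich type.

Besides standard elliptic theory \cite{GT}, we use the following facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 1.2]{MWWY} Every positive entire solution is bounded and satisfies $\|\n u\|_\infty<1$.
\item[(F2)] \cite[Theorem 1.1 and Section 2.1]{L} For $p>2^*-1$, the positive least energy solution $Q$ of \eqref{E} can be taken radial about $0$. It satisfies $\|\n Q\|_\infty<1$ and $|\n^jQ|\le C(1+|x|)^{2-N-j}$ for $j\le2$. The kernel in $\mathcal D^{1,2}(\RN)$ of the linearization of \eqref{E} at $Q$ is spanned by $\partial_1Q,\dots,\partial_NQ$.
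\item[(F3)] \cite{JL} If $n\ge3$, $p>\frac{n+2}{n-2}$ and $m=\frac2{p-1}$, the radial solution of $-\Delta w=w^p$ in $\R^n$ with $w(0)=1$ is positive, and $r^mw(r)\to(m(n-2-m))^{1/(p-1)}$, $r(r^mw)'\to0$ as $r\to\infty$.
\end{itemize}

Sections \ref{se:3} and \ref{se:per} contain the two parts of Theorem \ref{th:1}. Section \ref{se:gs}, which is independent of them, contains the proof of Theorem \ref{th:2}.

We set $\langle x\rangle=\sqrt{1+|x|^2}$, $G(q)=1-\sqrt{1-|q|^2}$ and $X=\n G$, so that $\M u=\dv X(\n u)$. The letters $c,C$ denote positive constants whose value may vary.

\section{Dimension three: symmetry}\label{se:3}

In this section $N=3$ and $u$ is a positive entire solution. By elliptic regularity, $u$ is real analytic.

\begin{lemma}\label{le:growth}
Let $v$ be positive, bounded and Lipschitz in $\R^3$, with $\|\n v\|_\infty<1$ and $-\M v\ge v^p$ in the sense of distributions. Then
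$$\int_{B_R}\big(|\n v|^2+v^{p+1}\big)=o(R)\quad\text{as }R\to\infty.$$
\end{lemma}
\begin{proof}
Let $l=\frac{2p-1}{2p-2}>1$, and let $\zeta_R$ be a standard cutoff between $B_R$ and $B_{2R}$. Testing with $v^{-1/2}\zeta_R^{2l}$ and using Young's inequality twice, we get
$$\int\Big(v^{p-\frac12}+\tfrac14v^{-\frac32}|\n v|^2\Big)\zeta_R^{2l}\le\frac C{R^2}\int v^{\frac12}\zeta_R^{2l-2}\le\frac12\int v^{p-\frac12}\zeta_R^{2l}+CR^{3-2l}.$$
Since $v$ is bounded and $3-2l<1$, the claim follows.
\end{proof}

Write $x=(x_1,x')$ and define
$$z(x)=\min_{|\vartheta|\le1}u(\vartheta x_1,x'),\qquad T[v]=\Big(G(\n v)-\frac{v^{p+1}}{p+1}\Big)e_1-\partial_1v\,X(\n v).$$
The function $z$ is even in $x_1$ and nonincreasing in $x_1>0$. Equation \eqref{E} gives $\dv T[u]=0$.

\begin{lemma}\label{le:z}
The function $z$ satisfies the assumptions of Lemma \ref{le:growth}. Moreover, for a.e.\ $x$ there is $\vartheta\in[-1,1]$ such that $T[z](x)\cdot e_1=T[u](\vartheta x_1,x')\cdot e_1$.
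\end{lemma}
\begin{proof}
By (F1), $z$ is positive and bounded, and $\|\n z\|_\infty\le\|\n u\|_\infty<1$. It is locally semiconcave, being the minimum of a family which is locally bounded in $C^2$.

Fix $\bar x$ with $\bar x_1\ne0$, and let the minimum at $\bar x$ be attained at $\vartheta$. If $|\vartheta|=1$, then $u(\vartheta x_1,x')$ touches $z$ from above at $\bar x$. If $|\vartheta|<1$, then $u(x_1-\bar x_1+\vartheta\bar x_1,x')$ does so in a neighborhood of $\bar x$. In both cases the touching function solves \eqref{E}. Hence, wherever $z$ is twice differentiable, we obtain the identity for $T[z]\cdot e_1$ and the inequality $X'(\n z):\n^2z\le-z^p$.

The mollifications $z_\eps$ converge a.e.\ together with their first and second derivatives, and $\M z_\eps$ is locally bounded above uniformly in $\eps$. Fatou's lemma gives $\M z\le-z^p$ in the sense of distributions.
\end{proof}

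\begin{lemma}\label{le:plane}
For every direction, $u$ is symmetric about some plane orthogonal to it.
\end{lemma}
\begin{proof}
We may take the direction $e_1$. Since $u$ is Lipschitz, Lemma \ref{le:growth} implies that $\liminf u(x_1,0)=0$ both as $x_1\to+\infty$ and as $x_1\to-\infty$. Choose a regular value $s\in\,]0,u(0)[$ of $u(\cdot,0)$. After a translation, a component of $\{u(\cdot,0)>s\}$ is $]-b,b[$, and $\partial_1u(-b,0)>0>\partial_1u(b,0)$.

Define $z$ in these coordinates and put $u^*(x)=u(-x_1,x')$. In a neighborhood of a small closed ball $\overline B$ centered at $(b,0)$ we have
$$z=\min\{u,u^*\},\qquad \partial_1u\le-c_0,\qquad\partial_1u^*\le-c_0,$$
with $c_0>0$. We claim that the nonnegative measure $\mathfrak m=-\M z-z^p$ vanishes in $B$.

Let $0\le\varphi\in C_c^\infty(\{x_1>0\})$, with $\varphi=1$ on $B$, and put $z^h=z(\cdot-he_1)$ for small $h>0$. We test $\mathfrak m$ with $\varphi(z^h-z)/h\ge0$. By convexity of $G$,
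$$c_0\,\mathfrak m(B)\le\int\varphi\,\frac{G(\n z^h)-G(\n z)}h+\int\frac{z^h-z}h\big(X(\n z)\cdot\n\varphi-z^p\varphi\big).$$
In the first integral we move the difference quotient onto $\varphi$. Letting $h\to0$, we find
$$c_0\,\mathfrak m(B)\le\int T[z]\cdot\n\varphi=\int\big(T[z]-T[u]\big)\cdot\n\varphi .$$
Take $\varphi=\zeta_R(x)\kappa(x_1/\eps)$, where $\kappa\ge0$ is smooth, $\kappa=0$ on $]-\infty,1]$ and $\kappa=1$ on $[2,\infty[$. By Lemma \ref{le:z} and the continuity of $T[u]$, the term containing $\kappa'$ tends to zero with $\eps$. So
$$c_0\,\mathfrak m(B)\le\frac CR\int_{B_{2R}}\big(|T[z]|+|T[u]|\big),$$
and the claim follows from Lemma \ref{le:growth} as $R\to\infty$.

In $B$ we now have $\M z-\M u=u^p-z^p\ge0$. Thus $u-z$ is a nonnegative supersolution of a uniformly elliptic equation in divergence form, and it vanishes at the center. By the weak Harnack inequality $u=z$ in $B$. In the same way $u^*=z$ in $B$, and by analyticity $u=u^*$ in $\R^3$.
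\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}, part 1]
Place the origin at the intersection of three mutually orthogonal planes of symmetry, so that $u(-x)=u(x)$. If $\{x\cdot e=s\}$, $|e|=1$, is a plane of symmetry, then so is $\{x\cdot e=-s\}$, and $4se$ is a period of $u$. Lemma \ref{le:growth} forces $s=0$. By Lemma \ref{le:plane}, $u$ is radial. Integrating the equation over balls shows that $u$ is decreasing in $|x|$, and its limit is zero by Lemma \ref{le:growth}.
\end{proof}

\section{Higher dimensions: periodic solutions}\label{se:per}

Here $N\ge4$ and $p>2^*-1$. We write the equation as
$$\mathcal F(u):=\Delta u+\mathcal N(u)=0,\qquad\mathcal N(u)=\frac{\n^2u(\n u,\n u)}{1-|\n u|^2}+\sqrt{1-|\n u|^2}\,|u|^p .$$
Since $1+\frac2{p-1}<\frac N2\le N-2$, we can fix $\sigma$ with
$$\max\Big\{\frac{N-2}2,\,1+\frac2{p-1}\Big\}<\sigma<N-2 .$$
We also fix $q>N$. For $\ell\ge1$ and $s>1$ set
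$$S_s(x)=\sum_{j\in\mathbb Z}\langle x-j\ell e_N\rangle^{-s},\qquad d(x)=\min_{j\in\mathbb Z}\langle x-j\ell e_N\rangle .$$
Then $S_s$ is comparable to $d^{-s}(1+d/\ell)$, and in particular $S_s\le Cd^{1-s}$. All constants in this section are independent of $\ell$.

Let $\mathcal Y$ be the space of functions $h$ which are $\ell$-periodic in $x_N$, satisfy $h(-x)=h(x)$, and have finite norm
$$\|h\|_{\mathcal Y}=\sup_x\frac{\|h\|_{L^q(B_1(x))}}{S_{\sigma+2}(x)} .$$
Let $\mathcal X$ be the space of their Newtonian potentials, with $\|\phi\|_{\mathcal X}=\|\Delta\phi\|_{\mathcal Y}$. As $2<\sigma+2<N$, the convolutions of $\langle x\rangle^{-\sigma-2}$ with $|x|^{2-N}$ and $|x|^{1-N}$ are at most $C\langle x\rangle^{-\sigma}$ and $C\langle x\rangle^{-\sigma-1}$. Together with interior estimates, this gives
\begin{equation}\label{eq:pot}
|\phi(x)|+\|\n^2\phi\|_{L^q(B_1(x))}\le CS_\sigma(x)\|\phi\|_{\mathcal X},\qquad|\n\phi(x)|\le CS_{\sigma+1}(x)\|\phi\|_{\mathcal X}.
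\end{equation}

Put $Q_\ell=\sum_jQ(\cdot-j\ell e_N)$. By (F2), $Q_\ell$ satisfies \eqref{eq:pot} with $1$ in place of the norm. Also, $Q_\ell-Q\to0$ in $C^2$, uniformly on $\{|x_N|\le\ell/2\}$, as $\ell\to\infty$. In particular $\|\n Q_\ell\|_\infty$ stays away from $1$ for large $\ell$.

By the choice of $\sigma$, there is $\eps>0$ such that
\begin{equation}\label{eq:gain}
S_{\sigma+1}^2S_\sigma+S_\sigma^p+S_N\le Cd^{-\eps}S_{\sigma+2}.
\end{equation}
Hence $|\mathcal F(Q_\ell)|\le Cd^{-\eps}S_{\sigma+2}$. Since $\mathcal F(Q_\ell)\to0$ locally uniformly, we get
\begin{equation}\label{eq:err}
\|\mathcal F(Q_\ell)\|_{\mathcal Y}\to0\quad\text{as }\ell\to\infty.
\end{equation}
From \eqref{eq:pot} and \eqref{eq:gain} we also get, for $\|\phi\|_{\mathcal X}$ small,
\begin{gather}
\|\mathcal N'(Q_\ell)\psi\|_{L^q(B_1(x))}\le Cd(x)^{-\eps}S_{\sigma+2}(x)\|\psi\|_{\mathcal X},\label{eq:N1}\\
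\|\mathcal N'(Q_\ell+\phi)-\mathcal N'(Q_\ell)\|_{\mathcal X\to\mathcal Y}\le C\|\phi\|_{\mathcal X}^{\min\{1,p-1\}}.\label{eq:N2}
\end{gather}

\begin{lemma}\label{le:inv}
For large $\ell$, the operator $\mathcal F'(Q_\ell):\mathcal X\to\mathcal Y$ is invertible, and its inverse is bounded uniformly in $\ell$.
\end{lemma}
\begin{proof}
For $\tau\in[0,1]$ the operator $\mathcal L_\tau=\Delta+\tau\mathcal N'(Q_\ell)$ is uniformly elliptic. Fix a large $R$. We use \eqref{eq:N1} where $d\ge R$, and interior $W^{2,q}$ estimates and periodicity where $d\le R$. This gives
\begin{equation}\label{eq:semi}
\|\psi\|_{\mathcal X}\le C\big(\|\mathcal L_\tau\psi\|_{\mathcal Y}+\|\psi\|_{L^\infty(B_{R+2})}\big).
\end{equation}
The restriction map $\mathcal X\to L^\infty(B_{R+2})$ is compact. So every $\mathcal L_\tau$ is semi-Fredholm, and it has the same index as $\Delta$, namely zero.

It remains to show that $\|\psi\|_{\mathcal X}\le C\|\mathcal L_1\psi\|_{\mathcal Y}$ for large $\ell$. Otherwise there are $\ell_i\to\infty$ and $\psi_i$ of norm one with $\|\mathcal L_1\psi_i\|_{\mathcal Y}\to0$. By \eqref{eq:pot} and \eqref{eq:semi}, a subsequence converges in $C^1_{loc}$ and weakly in $W^{2,q}_{loc}$ to an even function $\psi\ne0$ such that
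$$\mathcal F'(Q)\psi=0,\qquad|\psi|+\langle x\rangle|\n\psi|\le C\langle x\rangle^{-\sigma}.$$
Since $\sigma>\frac{N-2}2$, we have $\psi\in\mathcal D^{1,2}(\RN)$. By (F2), $\psi$ is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}, part 2]
By Lemma \ref{le:inv}, \eqref{eq:err} and \eqref{eq:N2}, for large $\ell$ the map $\phi\mapsto\phi-\mathcal F'(Q_\ell)^{-1}\mathcal F(Q_\ell+\phi)$ is a contraction of a ball of $\mathcal X$ whose radius tends to zero as $\ell\to\infty$. Its fixed point gives a function $u=Q_\ell+\phi\not\equiv0$ with $\|\n u\|_\infty<1$ and $-\M u=|u|^p$. By Schauder theory $u\in C^2$. It is periodic in $x_N$, and $|u|\le CS_\sigma\to0$ away from the $x_N$ axis. The strong maximum principle excludes a nonpositive minimum, so $u>0$.

A radial function which tends to zero along one ray does so along every ray. Hence $u$ is not radial.
\end{proof}

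\section{Nonradial ground states}\label{se:gs}

Set $m=\frac2{p-1}$. The assumption of Theorem \ref{th:2} reads $2m+2<N-6$. Let $n$ be the least integer larger than $2m+2$, and let $k=N-n$. Then $n\ge3$, $k\ge6$ and $p>\frac{n+2}{n-2}$. We put
$$a=\frac{n-2}2-m\in\Big]0,\frac12\Big],\qquad\lambda=m(n-2-m),\qquad\beta=p\lambda,$$
and define $\nu>0$ by
$$\nu^2=\beta-\frac{(n-2)^2}4=2m+4a-a^2 .$$
We write $x=(y,t)\in\R^n\times\R^k$ and $r=|y|$. The word {\it invariant} refers to the group $O(n)\times O(k)$.

\subsection{The approximate solution}

Let $U(y,\mu)$ be the radial solution of $\M U+U^p=0$ in $\R^n$ with $U(0,\mu)=\mu^{-m}$.

\begin{lemma}\label{le:U}
There is $\mu_0\ge1$ such that the following holds uniformly in $\mu\ge\mu_0$. With $d=\sqrt{r^2+\mu^2}$, for all $i\ge0$ and $j\ge1$,
\begin{equation}\label{eq:U1}
U\ge cd^{-m},\qquad|\n_y^iU|\le C_id^{-m-i},\qquad|\n_y^i(\mu\partial_\mu)^jU|\le C_{ij}\mu^ad^{-m-a-i}.
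\end{equation}
For $r\ge\mu$,
\begin{gather}
r^2pU^{p-1}=\beta+O\big((\mu/r)^a\big),\label{eq:U2}\\
\mu^{-a}r^{\frac{n-2}2}\,\mu\partial_\mu U=A_\mu\sin(\nu\log r+\theta_\mu)+O\big((\mu/r)^a\big),\label{eq:U3}
\end{gather}
where $c\le A_\mu\le C$, and $r\partial_r$ may be applied to \eqref{eq:U3}.
\end{lemma}
\begin{proof}
As in \cite{A}, write $U=\mu^{-m}w_\eps(y/\mu)$ with $\eps=\mu^{-2m-2}$. Then
$$\dv\frac{\n w_\eps}{\sqrt{1-\eps|\n w_\eps|^2}}+w_\eps^p=0,\qquad w_\eps(0)=1,$$
and on compact sets $w_\eps$ is smooth jointly in the point and in $\eps$, for $\eps$ near $0$. This gives \eqref{eq:U1} when $r\le\mu$.

The function $v(s)=e^{ms}w_\eps(e^s)$ solves
$$v''+2av'-\lambda v+v^p=z\,\Psi(v,v',z),\qquad z=\eps e^{-(2m+2)s},$$
with $\Psi$ smooth. This is an autonomous system for $(v,v',z)$. It has a sink at $(\lambda^{1/(p-1)},0,0)$, with simple eigenvalues $-a\pm i\nu$ and $-2m-2<-a$. By (F3), for $\eps=0$ the orbit stays in $\{v>0\}$ and tends to the sink. So the same holds for small $\eps$, at the uniform rate $e^{-as}$.

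The propagator of the variational equation is then $O(e^{-a(s-s')})$ for $s\ge s'\ge0$, and the equations for the higher variations have sources $O(e^{-2as})$. Therefore
$$\big|\partial_s^i\partial_\eps^j\big(v-\lambda^{1/(p-1)}\big)\big|\le C_{ij}e^{-as}\qquad(s\ge0,\ i,j\ge0).$$
Now $U=r^{-m}v(\log(r/\mu))$, and $\mu\partial_\mu$ acts on $v$ as $-\partial_s-(2m+2)\eps\partial_\eps$. This proves \eqref{eq:U1} and \eqref{eq:U2}.

Finally, $\mu\partial_\mu U$ solves the linearized equation. Hence the left side $\chi$ of \eqref{eq:U3}, as a function of $s=\log(r/\mu)\ge0$, satisfies
$$\chi''+\nu^2\chi=O(e^{-as})(|\chi|+|\chi'|).$$
Its Cauchy data at $s=0$ depend continuously on $\eps\ge0$. They are not zero, because $\mu^m\,\mu\partial_\mu U=-m$ at the origin. Gronwall's inequality, applied in both directions, and variation of constants give \eqref{eq:U3}.
\end{proof}

We fix $\mu_0$ so large that $|\n_yU|\le\eps_0$, where $\eps_0\le1/4$ is a small number depending only on $N$ and $p$, to be chosen in the proof of Lemma \ref{le:fund}. For small $\delta>0$ define the following functions of $x$:
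\begin{gather*}
\vr=\langle x\rangle,\qquad\mu=\mu_0(1+\log\vr)^\delta,\qquad d=\sqrt{r^2+\mu^2},\qquad w=\mu^{-2a}\vr^{-k},\\
Z=d^{-m}\Big(\frac\mu d\Big)^a,\qquad Y=d^{-m}\Big(\frac\mu d\Big)^{\frac{2a}3},\qquad W=d^{-2}\Big(\frac\mu d\Big)^{\frac{2a}3},\qquad\omega=W+\frac1{d\vr}.
\end{gather*}
From now on, constants do not depend on $\delta$. We have
\begin{equation}\label{eq:weights}
1\le d\le C\vr,\qquad Z\le Y\le d^{-m},\qquad c\vr^{-2}\le\omega\le Cd^{-2},\qquad wWY^2=d^{-n}\vr^{-k}.
\end{equation}
For a small $c$, each of these weights is comparable to a constant on every ball $B(x,cd(x))$.

We write $g=\cO(h)$ if $|\n^i\n_t^jg|\le C_{ij}d^{-i}\vr^{-j}h$ for all $i,j\ge0$. Thus a derivative in $t$ gains a factor $\vr^{-1}$, while a general derivative gains only $d^{-1}$. We also set
$$[\psi]=|\psi|+d|\n\psi|+d^2|\n^2\psi|,\qquad\|\phi\|_0^2=\int w\vr^{-2}|\phi|^2,\qquad\|f\|_*^2=\int w\vr^2|f|^2 .$$

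The approximate solution and its error are
$$u_0(x)=U(y,\mu(x)),\qquad E=\M u_0+u_0^p .$$
Let $\delta_x=\delta/(1+\log\vr)$, so that $\n\log\mu=\delta_x\,x/\vr^2$. By \eqref{eq:U1},
\begin{equation}\label{eq:u0}
u_0=\cO(d^{-m}),\qquad\n_tu_0=\cO(\delta_xZ/\vr),\qquad\n_yu_0=(\n_yU)(y,\mu(x))+\cO(\delta_xZd/\vr^2).
\end{equation}
So the $t$ component of $X(\n u_0)$ is $\cO(\delta_xZ/\vr)$, and its $y$ component is $X(\n_yU)+\cO(\delta_xZd/\vr^2)$. Taking the divergence and using the equation for $U$, we obtain
\begin{equation}\label{eq:E}
E=\cO(\delta_xZ/\vr^2),\qquad\|\vr^j\n_t^jE\|_*\le C\delta\quad(j=0,1,2).
\end{equation}
The second estimate holds because the shell $\{2^l\le\vr<2^{l+1}\}$ contributes at most $C\delta^2(1+l)^{-2}$ to the square of the norm.

\subsection{A fundamental estimate}

Let $\bar\sa=X'\big((\n_yU)(y,\mu(x)),0\big)$ and $\bar V=pu_0^{p-1}$. The matrix $\bar\sa$ is block diagonal, its $t$ block is $\gamma I$ for a scalar function $1\le\gamma\le2$, and $\bar\sa-I=\cO(d^{-2m-2})$.

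Consider an invariant operator $L=\dv(\sa\n\,\cdot\,)+V$ with smooth coefficients and $\sa$ symmetric. We call it {\it $\eta$-admissible} if $\delta\le\eta$ and
\begin{equation}\label{eq:adm}
\frac{|\sa-\bar\sa|}{d^2}+\frac{|\n(\sa-\bar\sa)|}d+|V-\bar V|+\vr\Big(\frac{|\n_t\sa|}{d^2}+|\n_tV|\Big)\le\eta W.
\end{equation}

\begin{lemma}\label{le:fund}
Let $L$ be $\eta$-admissible, with $\eta$ small. Let $b=b(\vr)>0$ be smooth, and assume that $\tau=\vr b'/b$ satisfies
$$|1+\tau|\ge1,\qquad|\tau|+|\vr\tau'|\le k+100.$$
Let $\psi=\zeta\,\n_t^j\phi$, where $0\le j\le2$, the functions $\zeta,\phi$ are smooth and invariant, and $\zeta$ has compact support. If $L\psi=f+g$, with $f,g$ smooth, and $g^*=|g|+\vr|\n_tg|$, then
\begin{equation}\label{eq:fund}
\int b\,\omega[\psi]^2+\int b\,|\n_t\psi|^2\le C\int b\Big(\frac{|\psi|^2}{\vr^2}+\vr^2|f|^2+\frac{(g^*)^2}\omega\Big).
\end{equation}
\end{lemma}
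\begin{proof}
Call $A$, $K$ and $S$ the three integrals in \eqref{eq:fund}, in this order. Interior $W^{2,2}$ estimates on the balls $B(x,cd(x))$ give
\begin{equation}\label{eq:W22}
\int h\,[\psi]^2\le C\int h\big(|\psi|^2+d^4|L\psi|^2\big)
\end{equation}
for every weight $h$ which is comparable to a constant on each of them. By \eqref{eq:weights} it follows that
\begin{equation}\label{eq:low}
\int b\,\frac{|L\psi|^2}\omega+\int b\,\frac{[\psi]^2}{\vr^2}\le CS.
\end{equation}

{\it Step 1: a multiplier in $y$.} We claim that, if $v$ is smooth, radial in $y$ and supported in $\{R/2\le\vr\le2R\}$ with $R\ge1$, then
\begin{equation}\label{eq:T}
\int\omega[v]^2\le C\int\Big(|\n_tv|^2+\frac{(Lv)^2}\omega\Big).
\end{equation}
On this shell $\mu$ is comparable to a constant $\bar\mu$. Put
$$D=\int|\n_tv|^2+\int|Lv|[v],$$
$$I(r)=r\int_{|y|=r}\Big(|\n v|^2+\frac{v^2}{r^2}\Big),\qquad I_t(r)=r\int_{|y|=r}|\n_tv|^2,$$
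where the last two integrals are over cylinders in $\RN$. Note that $\int_0^\infty I_t\,dr/r\le D$.

Set $s=\log r$, $\chi=r^{\frac{n-2}2}v$ and $h=\Delta v+\beta r^{-2}v$. Then
$$\chi_{ss}+\nu^2\chi+r^2\Delta_t\chi=r^{\frac{n+2}2}h.$$
Multiplying by $\chi_s$ and integrating, we find
$$|S^{n-1}|\int_{\R^k}\big(\chi_s^2+\nu^2\chi^2-r^2|\n_t\chi|^2\big)dt=2\int_{|y|>r}\Big(|\n_tv|^2-h\big(y\cdot\n_yv+\tfrac{n-2}2v\big)\Big).$$
Since $\nu>0$, the left side is at least $cI(r)-CI_t(r)$, with $c$ depending only on $n$ and $p$. On the right we insert
$$h=Lv-(V-\beta r^{-2})v-\dv(B\n v),\qquad B=\sa-I.$$
As $B$ is symmetric, two integrations by parts bound the contribution of the last term by
$$C_N\|B\|_\infty I(r)+C\int_{|y|>r}\big(|B|+|y||\n B|\big)|\n v|^2.$$
We choose $\eps_0$ and $\eta$ so small that the first summand is absorbed.

Fix $\kappa\in\,]0,1[$. By \eqref{eq:U2} and \eqref{eq:adm}, on the shell and for $r\ge\kappa\bar\mu$ we have
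$$|B|+r|\n B|+|r^2V-\beta|\le C_\kappa(\bar\mu/r)^{2a/3}.$$
Hence, for such $r$,
$$I(r)\le CI_t(r)+CD+C_\kappa\int_r^\infty\Big(\frac{\bar\mu}{r'}\Big)^{2a/3}I(r')\frac{dr'}{r'} .$$
Gronwall's inequality gives $I(r)\le CI_t(r)+C_\kappa D$. On the shell, $r^2\omega\le C((\bar\mu/r)^{2a/3}+r/R)$. This majorant is bounded and integrable against $dr/r$ on $[\kappa\bar\mu,2R]$, uniformly in $R$. Therefore
$$\int_{r\ge\kappa\bar\mu}\omega v^2\le C_\kappa D.$$

Now let $\zeta_0(y)$ be a cutoff between the radii $\kappa\bar\mu$ and $2\kappa\bar\mu$. Then
$$\int\sa\n(\zeta_0v)\cdot\n(\zeta_0v)-\int V\zeta_0^2v^2=\int v^2\,\sa\n\zeta_0\cdot\n\zeta_0-\int\zeta_0^2\,vLv\le C_\kappa D.$$
Since $V\le C\bar\mu^{-2}$ on the shell, Poincar\'e's inequality in $y$ shows that the left side is at least $\bar\mu^{-2}\int\zeta_0^2v^2$, once $\kappa$ is fixed small. So $\int\omega v^2\le CD$. With \eqref{eq:W22} and Young's inequality, this proves \eqref{eq:T}.

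{\it Step 2: summation.} Let $(\zeta_R)$ be a dyadic partition of unity in the variable $\vr$. Then $|\n_y\zeta_R|\le Cd/\vr^2$, $|\n_t\zeta_R|\le C/\vr$ and $|\n^2\zeta_R|\le C/\vr^2$. By \eqref{eq:adm} and the block structure of $\bar\sa$,
$$|L(\zeta_R\psi)-\zeta_RL\psi|\le C\Big(\frac{|\n_t\psi|}\vr+\frac{[\psi]}{\vr^2}+\eta W[\psi]\Big).$$
We apply \eqref{eq:T} to the components of $\zeta_R\psi$, multiply by $b(R)$ and add. Using \eqref{eq:low}, we get $A\le C(K+S+\eta^2A)$, and hence
\begin{equation}\label{eq:AK}
A\le C(K+S).
\end{equation}

{\it Step 3: a multiplier in $t$.} Let $\mathbf v=(0,bt)$, and let $P=\mathbf v\cdot\n+\frac12\dv\mathbf v$, which is skew-symmetric. Integration by parts gives, with a sum over the components of $\psi$ understood,
\begin{align*}
-\int L\psi\,P\psi={}&\int\sa\n\psi\cdot\Big(b\,(0,\n_t\psi)+(t\cdot\n_t\psi)\n b+\tfrac12\psi\n\dv\mathbf v\Big)\\
&-\frac12\int(\mathbf v\cdot\n\sa)\n\psi\cdot\n\psi+\frac12\int(\mathbf v\cdot\n V)|\psi|^2 .
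\end{align*}
By \eqref{eq:adm} the second line is $O(\eta A)$, and so is the cost of replacing $\sa$ by $\bar\sa$ in the first. Moreover,
$$\n b=\frac{\tau b\,x}{\vr^2},\qquad|\n_t\dv\mathbf v|\le\frac{Cb}\vr,\qquad|\n_y\dv\mathbf v|\le\frac{Cbd}{\vr^2}.$$
The tensor $\psi$ is $O(k)$-equivariant, so $|t\wedge\n_t\psi|\le C|\psi|$. Consequently
$$0\le\vr^2|\n_t\psi|^2-|t\cdot\n_t\psi|^2=(1+r^2)|\n_t\psi|^2+|t\wedge\n_t\psi|^2\le C[\psi]^2 .$$
The first integrand, with $\bar\sa$ in place of $\sa$, therefore equals
$$\gamma(1+\tau)\,b|\n_t\psi|^2+O\Big(b\frac{[\psi]}\vr|\n_t\psi|+b\frac{[\psi]^2}{\vr^2}\Big).$$
On the other hand,
$$\Big|\int fP\psi\Big|\le C\big(\sqrt{SK}+S\big),\qquad\Big|\int gP\psi\Big|=\Big|\int\psi Pg\Big|\le C\int b|\psi|g^*\le C\sqrt{SA}.$$
Since $1+\tau$ has constant sign and modulus at least one, we conclude that $K\le C(S+\eta A+\sqrt{SA})$. Together with \eqref{eq:AK}, this proves \eqref{eq:fund}.
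\end{proof}

\subsection{The linear problem}

The next lemma rests on the oscillation in \eqref{eq:U3}.

\begin{lemma}\label{le:right}
There are $\eta_0,C>0$ with the following property. For every $\eta_0$-admissible $L$ there is a linear map $\Gamma$, defined on invariant $f$ with $\|f\|_*<\infty$, such that $\Gamma f$ is invariant,
$$L\Gamma f=f\quad\text{and}\quad\|\Gamma f\|_0\le C\|f\|_* .$$
\end{lemma}
\begin{proof}
It suffices to prove that, for invariant $\psi\in C_c^\infty(\RN)$,
\begin{equation}\label{eq:dual}
\int w^{-1}\vr^{-2}\psi^2\le C\int w^{-1}\vr^2(L\psi)^2 .
\end{equation}
Indeed, the functional $L\psi\mapsto\int f\psi$ then has norm at most $C\|f\|_*$ on a subspace of $L^2(w^{-1}\vr^2dx)$, and the Riesz theorem in the closure of this subspace defines $\Gamma f$. By averaging over the group, the equation holds for all test functions.

Suppose that \eqref{eq:dual} fails with constant $i$ for a $\frac1i$-admissible operator $L_i$ and a function $\psi_i$, for every large $i$. The weights now depend on $\delta_i\le1/i$.

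{\it Step 1: choice of a scale.} For $R=1,2,4,\dots$ let $\vartheta_R=R\vr/(R^2+\vr^2)$, so that $\sum_R\vartheta_R\le C$. Comparing the sums over $R$ of the two sides, we find $R=R_i$ such that
$$\int\frac{\vartheta_R}w\Big(\frac{\psi_i^2}{\vr^2}+i\vr^2(L_i\psi_i)^2\Big)\le C\int_{R\le\vr<2R}\frac{\psi_i^2}{w\vr^2}.$$
We apply Lemma \ref{le:fund} with $b=\vartheta_R/w$, for which $\tau\ge k-1$, and with $g=0$.

Next we dilate the variable by the factor $R_i$. We keep the same symbols, with $\vr,\mu,d$ divided by $R_i$ and $W,\omega,L_i$ multiplied by $R_i^2$. We normalize by $\int_{1\le\vr<2}\psi_i^2=1$. Since the logarithmic derivative of $\mu^{2a}$ with respect to $\log\vr$ lies in $[0,1]$, we obtain
\begin{equation}\label{eq:bd}
\int\min\{\vr^{k+2},\vr^{k-1}\}\Big(\omega[\psi_i]^2+i\vr^2(L_i\psi_i)^2\Big)\le C.
\end{equation}
We pass to subsequences freely.

Suppose first that $R_i$ is bounded. Then $\psi_i$ converges weakly in $H^2(\RN)$ to a function $\psi\ne0$. Since $\delta_i\to0$, the limit solves an equation of the form
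$$\dv_y\big(\sa(y)\n_y\psi\big)+V(y)\psi+\gamma(y)\Delta_t\psi=0 .$$
Let $\hat\psi(y,\xi)$ be the Fourier transform in $t$. For a.e.\ $\xi$, the function $\hat\psi(\cdot,\xi)$ is either zero or an eigenfunction, with eigenvalue $|\xi|^2$, of a fixed symmetric operator in $L^2(\gamma\,dy)$. There are only countably many eigenvalues, so $\psi=0$, a contradiction.

Hence $R_i\to\infty$, and the rescaled $\mu$ tends to zero locally uniformly. By \eqref{eq:bd}, $\psi_i$ converges weakly in $H^2_{loc}(\{y\ne0\})$ to a function $\psi$. As $\omega\ge1/(d\vr)$, the integral of $\psi_i^2$ over $\{1\le\vr<2,\ r<r_0\}$ is at most $Cr_0+o(1)$. Thus $\psi\ne0$. By \eqref{eq:U2}, \eqref{eq:adm} and \eqref{eq:bd},
\begin{equation}\label{eq:lim}
\Delta\psi+\beta r^{-2}\psi=0\quad(y\ne0),\qquad\int_{r>r_0}\psi^2\le Cr_0^{-k}\quad(0<r_0\le1).
\end{equation}

{\it Step 2: a boundary condition on $\{y=0\}$.} Let $\bar\mu_i$ be the value of the original $\mu$ where the original $\vr$ equals $R_i$, and put
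$$Z_i(y)=\bar\mu_i^{-a}R_i^{\frac{n-2}2}\,(\mu\partial_\mu U)(R_iy,\bar\mu_i).$$
By \eqref{eq:U3}, $Z_i\to A_\infty r^{-\frac{n-2}2}\sin(\nu\log r+\theta)$ in $C^1_{loc}(\{y\ne0\})$, with $A_\infty>0$.

Fix $\varphi\in C_c^\infty(\R^k\setminus\{0\})$ and $r_0\in\,]0,1[$, and let $\Omega=\{r<r_0\}\times\operatorname{supp}\varphi$. In this step constants depend on $\varphi$, but not on $r_0$. By \eqref{eq:U1}, in $\Omega$ we have
$$|Z_i\varphi|+d|\n(Z_i\varphi)|+|Z_i|\le Cd^{-\frac{n-2}2}.$$
In particular $\|Z_i\|_{L^2(\Omega)}\le Cr_0$, and $\int_\Omega Z_i\varphi\,L_i\psi_i\to0$ by \eqref{eq:bd}.

We integrate this last expression by parts once. In the resulting volume integral we replace the coefficients of $L_i$ by the rescaled $\bar\sa,\bar V$ with $\mu$ frozen at $\bar\mu_i$. By \eqref{eq:adm} and \eqref{eq:U1}, the error is at most
$$\frac Ci\int_\Omega W[\psi_i]\,d^{-\frac{n-2}2}\le\frac Ci\Big(\int_\Omega W[\psi_i]^2\Big)^{\frac12}\Big(\int_\Omega Wd^{2-n}\Big)^{\frac12}\le\frac Ci .$$
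The frozen operator maps $Z_i\varphi$ to $\gamma Z_i\Delta_t\varphi$. A second integration by parts therefore leaves only the terms on $\{r=r_0\}$ and an integral bounded by $C\|\psi_i\|_{L^2(\Omega)}\|Z_i\|_{L^2(\Omega)}\le Cr_0$.

With $s=\log r$ and $\chi=r^{\frac{n-2}2}\psi$, define
$$\mathcal W(r,t)=\chi_s\sin(\nu s+\theta)-\nu\chi\cos(\nu s+\theta).$$
Letting $i\to\infty$ in the boundary terms, we get
\begin{equation}\label{eq:bc}
\Big|\int_{\R^k}\mathcal W(r_0,t)\varphi(t)\,dt\Big|\le Cr_0 .
\end{equation}

{\it Step 3: the limit vanishes.} By \eqref{eq:lim}, the Fourier transform in $t$ solves $\hat\chi_{ss}+(\nu^2-r^2|\xi|^2)\hat\chi=0$ and is square integrable for large $r$. Hence
$$\hat\chi(r,\xi)=F(\xi)\,\mathcal K(r|\xi|),$$
where $\mathcal K$ is the Macdonald function of order $\sqrt{-1}\,\nu$. The functions $\mathcal K(z)$ and $z\mathcal K'(z)$ are bounded on $]0,\infty[$. As $z\to0$,
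$$\mathcal K(z)=A'\sin(\nu\log z+\theta')+o(1),\qquad z\mathcal K'(z)=A'\nu\cos(\nu\log z+\theta')+o(1),$$
with $A'\ne0$. In particular $\int_z^{2z}\mathcal K^2\,dz'/z'\ge c$ for $0<z\le1$, and \eqref{eq:lim} gives
$$\int_{|\xi|\le1/r_0}|F|^2\le Cr_0^{-k-2}.$$
So $F$ is tempered and locally square integrable. By dominated convergence, as $r\to0$,
$$\hat{\mathcal W}(r,\xi)\to A'\nu F(\xi)\sin(\theta-\theta'-\nu\log|\xi|)\quad\text{in }\mathcal S'(\R^k).$$
By \eqref{eq:bc}, this limit is the Fourier transform of a distribution supported at $t=0$, that is, a polynomial. Since $F\in L^2_{loc}$, the polynomial vanishes on every sphere on which the sine vanishes. There are infinitely many such concentric spheres, so the polynomial is zero. Thus $F=0$ and $\psi=0$, a contradiction.
\end{proof}

\subsection{The nonlinear problem}

Let $L_0=\dv(X'(\n u_0)\n\,\cdot\,)+\bar V$. For $\Lambda\ge1$ let $\zeta_\Lambda=\zeta(x/\Lambda)$, where $\zeta\in C_c^\infty(B_2)$ is a fixed radial cutoff equal to one on $B_1$. Define
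\begin{align*}
\mathcal R(\phi)={}&\dv\Big(\zeta_\Lambda\big(X(\n u_0+\n\phi)-X(\n u_0)-X'(\n u_0)\n\phi\big)\Big)\\
&+\zeta_\Lambda\big((u_0+\phi)^p-u_0^p-pu_0^{p-1}\phi\big).
\end{align*}
For $\sigma\in[0,1]$ we consider
\begin{equation}\label{eq:trunc}
L_0\phi+\mathcal R(\phi)+\sigma E=0\quad\text{in }\RN .
\end{equation}
When $\sigma=1$, this implies that $u_0+\phi$ solves \eqref{E} in $B_\Lambda$. We set
$$|\phi|_\Lambda=\sup_{B_{2\Lambda}}\frac{[\phi]+\vr[\n_t\phi]}Y .$$

\begin{lemma}\label{le:apriori}
There are $\eta,C_1>0$, independent of $\Lambda$, $\sigma$ and $\delta\le\eta$, with the following property. Let $\phi$ be a smooth invariant solution of \eqref{eq:trunc} with $\|\phi\|_0\le1$ and $|\phi|_\Lambda\le\eta$. Then $L=L_0+\mathcal R'(\phi)$ is $\eta_0$-admissible, and
\begin{equation}\label{eq:apriori}
[\phi]+\vr[\n_t\phi]\le C_1\big(\|\phi\|_0+\delta\big)Y\quad\text{in }\RN .
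\end{equation}
Moreover, every derivative of $\phi$ is bounded independently of $\phi$, $\Lambda$ and $\sigma$.
\end{lemma}
\begin{proof}
{\it Step 1: the differentiated equations.} Let $J\phi=Y^{-1}(\phi,d\n\phi,d^2\n^2\phi)$. We have $u_0^{p-2}Y^2=\cO(WY)$ and $d^{-3}Y^2\le WY$. Hence Taylor's formula and \eqref{eq:u0} give
$$\mathcal R(\phi)=WY\,\Phi(x,J\phi).$$
Here $\Phi(x,J)$ is smooth for $|J|\le c$ and vanishes to second order at $J=0$. It is zero for $x\notin B_{2\Lambda}$. Together with all its $J$ derivatives it is $\cO(1)$, uniformly in $\Lambda$.

By \eqref{eq:u0} we also have
$$X'(\n u_0)-\bar\sa=\cO(\delta d^2W),\quad\n_t\big(X'(\n u_0)\big)=\cO(\delta d^2W/\vr),\quad\n_t\bar V=\cO(\delta W/\vr).$$
The coefficients of $\mathcal R'(\phi)$ are $\zeta_\Lambda(X'(\n u_0+\n\phi)-X'(\n u_0))$ and $p\zeta_\Lambda((u_0+\phi)^{p-1}-u_0^{p-1})$. From $|\phi|_\Lambda\le\eta$ it follows that $L$ is $C\eta$-admissible.

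Differentiating \eqref{eq:trunc} in $t$, we write
$$L\n_t^j\phi=-\sigma\n_t^jE+g_j\qquad(j=0,1,2),$$
where in particular $g_0=\mathcal R'(\phi)\phi-\mathcal R(\phi)$. We claim that
\begin{equation}\label{eq:g}
\vr^jg_j^*\le C\eta W\sum_{l=0}^2\vr^l[\n_t^l\phi].
\end{equation}
For $j=1,2$, the terms in which all $j$ derivatives fall on a single copy of the jet $(\phi,\n\phi,\n^2\phi)$ make up exactly $L\n_t^j\phi$. Hence $g_j$ and $\n_tg_j$ contain at most two $t$ derivatives of this jet. The second derivative occurs linearly, since there are at most three derivatives in all. Each term coming from $L_0$ contains a $t$ derivative of a coefficient, and so a factor $\delta\le\eta$. Each term coming from $\mathcal R$ is at least quadratic in $\phi$, and all its factors but one are controlled by $|\phi|_\Lambda\le\eta$. This proves \eqref{eq:g}.

{\it Step 2: integral bounds.} For $R\ge1$ let
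$$b_j=w\vr^{2j}(1+\vr^2/R^2)^{-10},\qquad A_j=\int b_j\,\omega[\n_t^j\phi]^2,\qquad K_j=\int b_j|\n_t^{j+1}\phi|^2 .$$
For these weights $\tau\le2j-k\le-2$, so Lemma \ref{le:fund} applies to them. This is where we need $k\ge6$.

Outside $B_{2\Lambda}$ we have $L_0\phi=-\sigma E$. Interior estimates on unit balls therefore give $\|\n^i\phi\|_0<\infty$ for all $i$. Hence $A_j$ and $K_j$ are finite, and the cutoff in Lemma \ref{le:fund} can be removed: we include its commutator with $L$ in $f$, and this contribution tends to zero as the radius of the cutoff tends to infinity.

By \eqref{eq:E} and \eqref{eq:g}, and since $b_j\vr^{-2}=b_{j-1}$, we obtain
$$A_j+K_j\le C\Big(K_{j-1}+\delta^2+\eta^2\sum_{l=0}^2A_l\Big)\qquad(j=0,1,2),$$
where $K_{-1}=\|\phi\|_0^2$. Put $\epsilon=\|\phi\|_0+\delta$. For small $\eta$, the three inequalities give $\sum_jA_j\le C\epsilon^2$. We let $R\to\infty$ and use the last identity in \eqref{eq:weights}:
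\begin{equation}\label{eq:H2}
\sum_{j=0}^2\int\frac{\vr^{2j}|\n_t^j\phi|^2}{Y^2}\,\frac{dx}{d^n\vr^k}\le C\epsilon^2 .
\end{equation}

{\it Step 3: pointwise bounds.} Fix $x_0=(y_0,t_0)$. Let $d_0,\vr_0,Y_0$ be the values of the weights at $x_0$, and let $B=B(x_0,cd_0)$. Then
\begin{equation}\label{eq:mean}
\frac1{|B|}\int_B\big(\phi^2+\vr_0^2|\n_t\phi|^2\big)\le C\epsilon^2Y_0^2 .
\end{equation}
If $d_0\ge\vr_0/2$, this is immediate from \eqref{eq:H2}. Otherwise $|t_0|\ge\vr_0/2$, and the weights are comparable to constants on the set
$$\{|y-y_0|<cd_0,\quad|t_0|/2<|t|<2|t_0|\}.$$
For each $y$ we apply the one-dimensional Sobolev inequality, in the variable $|t|$, to $\phi$ and to $\partial_{|t|}\phi$. Integrating in $y$ and using \eqref{eq:H2}, we get \eqref{eq:mean}.

Now rescale $B$ to the unit ball and divide $\phi$ by $Y_0$. Then \eqref{eq:trunc} becomes a uniformly elliptic quasilinear equation whose structure functions have uniformly bounded derivatives of every order. Its source is $O(\delta)$ in every $C^i$ norm, and without the source it is solved by zero. Since $|\phi|_\Lambda\le\eta$, its principal coefficients are uniformly Lipschitz along the solution. Interior $W^{2,q}$ and Schauder estimates, with \eqref{eq:mean}, give
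$$|\n^i\phi|\le C_i\,\epsilon\,d^{-i}Y\quad\text{in }\RN,\ \text{for all }i\ge0.$$
The term $g_1$ depends only on $x$ and on the jet of $\phi$. So $h=L\n_t\phi=g_1-\sigma\n_tE$ satisfies $|h|+d|\n h|\le C\epsilon Y/(d^2\vr)$. The Schauder estimate for this equation and \eqref{eq:mean} give $\vr[\n_t\phi]\le C\epsilon Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By Lemma \ref{le:right} and \eqref{eq:E}, there is $C_2>0$ such that $\|\Gamma E\|_0\le C_2\delta$ for every $\eta_0$-admissible operator. Take $\delta\le\eta$ so small that
$$2C_2\delta\le1,\qquad C_1(2C_2+1)\delta\le\eta/2 .$$
Fix $\Lambda$. Let $\Sigma$ be the set of $\sigma\in[0,1]$ for which \eqref{eq:trunc} has a smooth invariant solution with
$$\|\phi\|_0\le2C_2\delta\sigma,\qquad|\phi|_\Lambda\le\eta .$$
Clearly $0\in\Sigma$. The set $\Sigma$ is closed, by the derivative bounds in Lemma \ref{le:apriori} and Fatou's lemma.

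Suppose that $\sigma=\max\Sigma<1$, and let $\phi$ be a corresponding solution. By Lemma \ref{le:apriori}, $|\phi|_\Lambda\le\eta/2$ and $L=L_0+\mathcal R'(\phi)$ has a right inverse $\Gamma$. Let $\mathcal H$ be the Banach space of invariant functions in $C^{0,1/2}(\RN)$ which vanish outside $B_{2\Lambda}$. For small $s>0$ we look for a solution with parameter $\sigma+s$ in the form
$$\phi_s=\phi+\psi,\qquad\psi=\Gamma(h-sE),\qquad h\in\mathcal H .$$
The equation becomes
$$h+\mathcal R(\phi+\psi)-\mathcal R(\phi)-\mathcal R'(\phi)\psi=0 .$$
By interior estimates, $(h,s)\mapsto\psi$ is a bounded linear map into $C^{2,1/2}(\overline{B_{2\Lambda}})$. So the left side is a smooth map into $\mathcal H$ near $(0,0)$, and its differential there is $(h,s)\mapsto h$. The implicit function theorem gives a solution with $h=O(s^2)$.

By elliptic regularity $\phi_s$ is smooth, and $\phi_s\to\phi$ in $C^3_{loc}$ as $s\to0$. For small $s$ we thus have $|\phi_s|_\Lambda\le\eta$ and
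$$\|\phi_s\|_0\le2C_2\delta\sigma+C_2\delta s+O(s^2)\le2C_2\delta(\sigma+s).$$
This contradicts the maximality of $\sigma$. Hence $1\in\Sigma$.

Now let $\Lambda\to\infty$. By Lemma \ref{le:apriori}, a sequence of the solutions with $\sigma=1$ converges in $C^\infty_{loc}$ to an invariant $\phi$ such that $u=u_0+\phi$ solves \eqref{E} in $\RN$ and $[\phi]\le C\delta d^{-m}$. For small $\delta$, \eqref{eq:U1} and \eqref{eq:u0} give
$$|\n u|\le\frac12,\qquad cd^{-m}\le u\le Cd^{-m}.$$
This is the stated estimate, and it shows that $u$ is a ground state.

The function $u$ decays like $|y|^{-m}$ on $\{t=0\}$ and like $(\log|t|)^{-m\delta}$ on $\{y=0\}$, so it is not radial about any point. Finally, $\sup_{|x|\ge R}u$ is comparable to $(\log R)^{-m\delta}$ for large $R$. This rate is preserved by isometries, so different values of $\delta$ give noncongruent solutions.
\end{proof}

\end{document}
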